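\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,total={16cm,23cm}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\Mpl}{\mathcal M_+}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Homogeneous Sobolev embeddings: a short proof]
{A short proof of the reduction principle for homogeneous Sobolev spaces on $\rn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mihula's characterization of the pairs of
rearrangement-invariant spaces for which
$\|u\|_{Y(\rn)}\le C\|\nabla^m u\|_{X(\rn)}$, $1\le m<n$, and of his description of
the optimal spaces. One elementary first-order estimate is applied $m$ times with
explicit weights. The proof uses no P\'olya--Szeg\H o principle, no interpolation and
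no intermediate function spaces, and it places no restriction on $X$ or $Y$.
\end{abstract}

\maketitle

\section{Introduction}

If $1\le p<n$, the Gagliardo--Nirenberg--Sobolev inequality bounds the
$L^{np/(n-p)}$ norm of a function on $\rn$ that vanishes at infinity by the $L^p$ norm
of its gradient. The bound persists for the stronger Lorentz norm of $L^{np/(n-p),p}$
(see \cite{Pe,Ta}). Both results are instances of
\begin{equation}\label{sob}
\|u\|_Y\le C\|\nabla^m u\|_X\quad\text{for all }u\in V_0^mX(\rn).
\end{equation}
Here $1\le m<n$, the spaces $X$ and $Y$ are rearrangement invariant, and the subscript
$0$ means that the derivatives of order less than $m$ tend to zero at infinity in
measure. Mihula \cite{Mi} proved that \eqref{sob} is equivalent to the boundedness from
$X$ to $Y$ of the first of the two one-dimensional operators
\begin{equation}\label{ops}
H_mf(t)=\int_t^\infty f(s)s^{\frac mn-1}\dd s,\qquad
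R_mg(t)=t^{\frac mn-1}\int_0^tg^*(s)\dd s,
\end{equation}
where $g^*$ is the nonincreasing rearrangement of $g$. He also found the optimal space
on each side of \eqref{sob}. The purpose of this paper is to prove these theorems in a
simpler way.

Reduction principles of this kind have been reached by three routes. Kerman and Pick
\cite{KP}, working on bounded domains, interpolate between endpoint embeddings; Breit,
Cianchi and Spector \cite{BCS} use $K$-functionals to treat canceling operators on
$\rn$. Cianchi, Pick and Slav\'ikov\'a \cite{CPS} compose optimal first-order
embeddings and show that nothing is lost in the composition. This is also the route of
\cite{Mi}, which takes the first-order case from a generalized P\'olya--Szeg\H o
principle \cite{CP1} and the key estimate for the composition from \cite{CP2,EMMP}.
The third route, due to Mart\'in, Milman and Pustylnik \cite{MMP}, is the closest to
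ours. It combines truncation with an induction involving power weights. However, it
assumes that the lower Boyd index of $X$ exceeds $\frac{m-1}n$.

We keep the spaces out of the induction altogether. We prove directly that
\begin{equation}\label{key}
\int_0^\infty u^*g^*\dd t\le K\int_0^\infty|\nabla^mu|^*\,(R_mg)^*\dd t,
\qquad K=\frac{3\cdot4^m\,n^{m-1}}{(m-1)!},
\end{equation}
for every $g$. One application of H\"older's inequality then gives \eqref{sob}. To
prove \eqref{key}, we pass from each derivative to the next along the weights
$t^{(k-m)/n}(R_mg)^*(t)$, $k=1,\dots,m$. This works because $t^{1-m/n}R_mg(t)$ is
nondecreasing, and this property survives rearrangement, since rearrangement commutes
with dilations. That observation replaces the estimates for iterated and supremum
operators. For the converse we superpose dilates of one smooth bump, which avoids the
higher derivatives of radial functions and the interpolation theorem used in \cite{Mi}.

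Several ingredients are borrowed. Truncation is due to Maz'ya \cite{Ma}. Estimates for
the dyadic increments of $u^*$, like \eqref{step} below, appear in \cite{Ko,Ta,MP,MMP}.
Averaging over translations is a familiar way to obtain isoperimetric bounds \cite{CS},
and sums of dilated bumps are standard extremal functions \cite{Tr}. For $m=1$,
\eqref{key} is a rearranged relative of the weighted Meyers--Ziemer inequality, whose
weight is a fractional maximal function (see \cite{BMOPR}). What we contribute is the
chain of weights and the resulting proof.

Section~\ref{sec:prel} lists the textbook facts that we use; nothing else is quoted in
the proofs. The theorems are stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:proofs}. We do not revisit the results of \cite{Mi} for special
classes of spaces.

\section{Preliminaries}\label{sec:prel}

Functions are defined on $\rn$ or on $(0,\infty)$, and $|E|$ is the Lebesgue measure of
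$E$. We write $\Mpl$ for the measurable functions with values in $[0,\infty]$, and we
set $0\cdot\infty=0$. The facts on rearrangements and norms below are in
\cite[Chapters~1 and~2]{BS}.

The \emph{nonincreasing rearrangement} $f^*$ is determined by
\begin{equation}\label{rearr}
f^*(t)\le\lambda\iff|\{|f|>\lambda\}|\le t\qquad(t>0,\ \lambda\ge0).
\end{equation}
We write $f\sim h$ if $f^*=h^*$, and we put $f^{**}(t)=\frac1t\int_0^tf^*$. Thus
$R_mg(t)=t^{m/n}g^{**}(t)$. On $\Mpl$, the map $f\mapsto f^*$ preserves order, positive
multiples and increasing limits. On $(0,\infty)$, the rearrangement of
$t\mapsto f(at)$ is $t\mapsto f^*(at)$ for $a>0$, and a nonincreasing $f\ge0$ equals
$f^*$ a.e. If $w\ge0$ is nonincreasing, then $f\mapsto\int_0^\infty f^*w$ is
subadditive; in particular, so is $f\mapsto f^{**}(t)$. The \emph{Hardy--Littlewood
inequality} states that
\begin{equation}\label{HL}
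\int|fg|\le\int_0^\infty f^*g^*.
\end{equation}
For Theorem~\ref{thm:domain} only, we need its sharpness
\cite[Chapter~2, Theorem~2.7]{BS}: if $f,g\in\Mpl(0,\infty)$ are finite a.e., then
\begin{equation}\label{res}
\sup_{0\le h\sim f}\int_0^\infty hg=\int_0^\infty f^*g^*.
\end{equation}

A \emph{rearrangement-invariant (r.i.) norm} is a functional
$\varrho\colon\Mpl\to[0,\infty]$ such that
\begin{itemize}
\item[(N1)] $\varrho(f)$ depends only on $f^*$, and $\varrho$ is positively
homogeneous, subadditive, and preserves order and increasing limits;
\item[(N2)] $\varrho(\chi_E)<\infty$ whenever $|E|<\infty$;
\item[(N3)] $\int_Ef\le C_E\,\varrho(f)$ whenever $|E|<\infty$, with $C_E<\infty$
independent of $f$.
\end{itemize}
By (N3), $\varrho(f)=0$ only if $f=0$ a.e. The corresponding \emph{r.i.\ space} $X$
consists of the functions with $\|f\|_X=\varrho(|f|)<\infty$. An r.i.\ space on $\rn$
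has a unique representation space on $(0,\infty)$ in which $f^*$ has the same norm as
$f$, and we denote both by the same letter. The \emph{fundamental function} is
$\varphi_X(t)=\|\chi_{(0,t)}\|_X$. The \emph{associate space} $X'$ is the r.i.\ space
with the norm $\|g\|_{X'}=\sup_{\|f\|_X\le1}\int|fg|$. One has $X''=X$ with equal
norms, and
\begin{equation}\label{dual}
\|f\|_X=\sup_{\|g\|_{X'}\le1}\int|fg|=\sup_{\|g\|_{X'}\le1}\int_0^\infty f^*g^*.
\end{equation}
In particular, H\"older's inequality $\int f^*g^*\le\|f\|_X\|g\|_{X'}$ holds, and
$\|\cdot\|_{X'}\le C\|\cdot\|_{Y'}$ if and only if $\|\cdot\|_Y\le C\|\cdot\|_X$. When
this holds for some $C$, we write $X\hookrightarrow Y$.

Let $|\nabla^ku|=\sum_{i_1,\dots,i_k}|\partial_{i_1}\cdots\partial_{i_k}u|$ and
$|\nabla^0u|=|u|$. Other customary conventions change only the constants. The space
$V_0^mX(\rn)$ consists of all $u\in W^{m,1}_{\rm loc}(\rn)$ such that
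$|\nabla^mu|\in X$ and
\begin{equation}\label{decay}
|\{|\nabla^ku|>\lambda\}|<\infty\quad\text{for all }\lambda>0\text{ and }k=0,\dots,m-1.
\end{equation}
A target $Y$ in \eqref{sob} is \emph{optimal} for $X$ if it embeds into every r.i.\
target that is admissible for $X$. A domain $X$ is \emph{optimal} for $Y$ if every
r.i.\ domain that is admissible for $Y$ embeds into it.

We use two properties of a function $v\in W^{1,1}_{\rm loc}(\rn)$. First, by the chain
rule \cite[Section~7.4]{GT}, the functions $|v|$ and $z=\min\{(v-a)_+,b-a\}$, $a<b$,
belong to $W^{1,1}_{\rm loc}(\rn)$, with
$\bigl|\partial_i|v|\bigr|=|\partial_iv|$ and $\nabla z=\chi_{\{a<v<b\}}\nabla v$ a.e.
Second,
\begin{equation}\label{transl}
\int_{\rn}|v(x+h)-v(x)|\dd x\le\max_i|h_i|\int_{\rn}|\nabla v|\dd x\qquad(h\in\rn).
\end{equation}
For smooth $v$ this follows by integrating along segments, and in general by
mollification and Fatou's lemma.

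\section{Main results}\label{sec:main}

The four theorems below are Theorems~3.1, 3.2, 3.3 and~3.5 of \cite{Mi}, in the
numbering of the 2019 preprint. Throughout, $1\le m<n$, and $X$ and $Y$ are arbitrary
r.i.\ spaces on $\rn$. The constant $K$ is the one in \eqref{key}. We begin with the
optimal target.

\begin{theorem}\label{thm:target}
Inequality \eqref{sob} holds for some r.i.\ space $Y$ if and only if
\begin{equation}\label{condX}
t^{\frac mn-1}\chi_{(1,\infty)}(t)\in X'.
\end{equation}
In that case $\sigma_m(g)=\|t^{m/n}g^{**}(t)\|_{X'}$ is an r.i.\ norm. Its associate
space $X^m$ satisfies \eqref{sob} with $C=K$ and is the optimal target for $X$.
\end{theorem}

Taking the optimal target twice gives the same space as taking it once with the
combined order.

\begin{theorem}\label{thm:iter}
Let $k,l\ge1$ and $k+l=m$, and let $X$ satisfy \eqref{condX}. Then $X$ satisfies
\eqref{condX} with $k$ in place of $m$, the space $X^k$ satisfies it with $l$ in place
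of $m$, and $(X^k)^l=X^m$. The norms are equivalent with constants depending only on
$m$ and $n$.
\end{theorem}

The central result is the reduction principle.

\begin{theorem}\label{thm:red}
The following statements are equivalent:
\begin{align}
\|u\|_Y&\le C_1\|\nabla^mu\|_X&&\text{for all }u\in V_0^mX(\rn);\label{i}\\
\|H_mf\|_Y&\le C_2\|f\|_X&&\text{for all }f\in\Mpl(0,\infty);\label{ii}\\
\|R_mg\|_{X'}&\le C_2\|g\|_{Y'}&&\text{for all }g\in\Mpl(0,\infty).\label{iii}
\end{align}
The best constants in \eqref{ii} and \eqref{iii} coincide. They are related to the best
constant in \eqref{i} by $C_1\le KC_2$ and $C_2\le LC_1$, where $L$ depends only on $m$
and $n$.
\end{theorem}

The last theorem describes the optimal domain.

\begin{theorem}\label{thm:domain}
Inequality \eqref{sob} holds for some r.i.\ space $X$ if and only if
\begin{equation}\label{condY}
\sup_{t\ge1}t^{\frac mn-1}\varphi_Y(t)<\infty.
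\end{equation}
In that case $\tau_m(f)=\sup\{\|H_mh\|_Y:h\in\Mpl(0,\infty),\ h\sim f\}$ is an r.i.\
norm. The corresponding space $Y_m$ satisfies \eqref{sob} with $C=K$ and is the optimal
domain for $Y$.
\end{theorem}

\section{Proofs of main results}\label{sec:proofs}

We first prove the first-order estimate that will be repeated.

\begin{proposition}\label{prop:first}
Let $0\le v\in W^{1,1}_{\rm loc}(\rn)$ satisfy $|\{v>\lambda\}|<\infty$ for all
$\lambda>0$. Let $g,w\in\Mpl(0,\infty)$, where $w$ is nonincreasing and
$t^{1/n}g^{**}(t)\le w(t)$ for all $t>0$. Then
\[
\int_0^\infty v^*g^*\le4\int_0^\infty|\nabla v|^*\,w.
\]
\end{proposition}

\begin{proof}
For $j\in\mathbb Z$ put $a_j=v^*(2^j)$ and $E_j=\{a_j<v<a_{j-1}\}$. The assumption on
$v$ shows that the $a_j$ are finite and decrease to $0$ as $j\to\infty$. The sets $E_j$
are disjoint. We claim that $d_j=a_{j-1}-a_j$ satisfies
\begin{equation}\label{step}
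2^jd_j\le4\cdot2^{j/n}\int_{E_j}|\nabla v|.
\end{equation}
We may assume that $d_j>0$. Let $z=\min\{(v-a_j)_+,d_j\}$. By \eqref{rearr}, $z$
vanishes outside a set of measure at most $2^j$. Moreover,
$2^{j-1}<|\{v>\lambda\}|<\infty$ for $0<\lambda<a_{j-1}$, so $z=d_j$ on a set of
measure at least $2^{j-1}$. Let $Q=[-r,r]^n$ have measure $2^{j+1}$; then
$r\le2^{j/n}$. For each $x$, we have $z(x+h)=0$ for all $h$ in a subset of $Q$ of
measure at least $2^j$. Together with \eqref{transl}, this gives
\[
2^{j-1}\,2^j\,d_j\le\int_Q\int_{\rn}|z(x+h)-z(x)|\dd x\dd h
\le2^{j+1}\,2^{j/n}\int_{E_j}|\nabla v|,
\]
which is \eqref{step}.

On $[2^{i-1},2^i)$ we have $v^*\le a_{i-1}=\sum_{j\ge i}d_j$. Thus
$v^*\le\sum_jd_j\chi_{(0,2^j)}$, and \eqref{step} yields
\[
\int_0^\infty v^*g^*\le\sum_j2^jd_j\,g^{**}(2^j)\le4\int_{\rn}|\nabla v|\,\psi,
\qquad\text{where }\psi=\sum_jw(2^j)\chi_{E_j}.
\]
By \eqref{HL}, it remains to show that $\psi^*\le w$. Let $2^i\le t<2^{i+1}$. The sets
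$E_j$ with $j\le i$ lie in $\{v>a_i\}$, which has measure at most $2^i\le t$. Outside
that set, $\psi\le w(2^{i+1})\le w(t)$. Hence $\psi^*(t)\le w(t)$.
\end{proof}

Next we construct the weights.

\begin{proposition}\label{prop:weights}
Let $g\in\Mpl(0,\infty)$ and $w_k(t)=t^{(k-m)/n}(R_mg)^*(t)$ for $k=1,\dots,m$. Then
each $w_k$ is nonincreasing, and
\begin{equation}\label{weights}
R_kg\le3w_k,\qquad w_k^{**}\le\frac nk\,w_k.
\end{equation}
\end{proposition}

\begin{proof}
Monotonicity is clear, since $k\le m$. Let $\phi=R_mg$. The function
$t^{1-m/n}\phi(t)=\int_0^tg^*$ is nondecreasing, which means that
\begin{equation}\label{dil}
\phi(at)\ge a^{\frac mn-1}\phi(t)\qquad(a\ge1,\ t>0).
\end{equation}

Fix $t$. By \eqref{dil}, $\phi\ge\phi(t)/3$ on $[t,3t]$, an interval of length greater
than $t$. Hence $\phi(t)\le3\phi^*(t)$. Multiplication by $t^{(k-m)/n}$ gives the first
inequality.

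Now fix $a$ and rearrange both sides of \eqref{dil} as functions of $t$. We obtain
\eqref{dil} for $\phi^*$. Thus $t^{1-m/n}\phi^*(t)=t^{1-k/n}w_k(t)$ is nondecreasing,
and so
\[
\int_0^tw_k(s)\dd s\le t^{1-\frac kn}w_k(t)\int_0^ts^{\frac kn-1}\dd s
=\frac nk\,t\,w_k(t).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:key}
Inequality \eqref{key} holds for every $g\in\Mpl(0,\infty)$ and every
$u\in W^{m,1}_{\rm loc}(\rn)$ satisfying \eqref{decay}.
\end{proposition}

\begin{proof}
Put $v_k=|\nabla^ku|$. For $k<m$, the function $v_k$ is admissible in
Proposition~\ref{prop:first}, and $|\nabla v_k|\le v_{k+1}$ a.e. By \eqref{weights},
$t^{1/n}g^{**}\le3w_1$ and $t^{1/n}w_k^{**}\le\frac nkw_{k+1}$ for $1\le k<m$.
Proposition~\ref{prop:first} therefore gives
\[
\int_0^\infty u^*g^*\le12\int_0^\infty v_1^*w_1
\qquad\text{and}\qquad
\int_0^\infty v_k^*w_k\le\frac{4n}k\int_0^\infty v_{k+1}^*w_{k+1}\quad(1\le k<m).
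\]
Since $w_m=(R_mg)^*$, these $m$ inequalities combine to give \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
For $f\in\Mpl(0,\infty)$ the function $H_mf$ is nonincreasing. By \eqref{dual} and
Fubini's theorem,
\begin{equation}\label{adj}
\|H_mf\|_Y=\sup_{\|g\|_{Y'}\le1}\int_0^\infty(H_mf)\,g^*
=\sup_{\|g\|_{Y'}\le1}\int_0^\infty f\,R_mg.
\end{equation}
Taking the supremum over $\|f\|_X\le1$, we see that \eqref{ii} and \eqref{iii} have the
same best constant.

Assume \eqref{iii}. By \eqref{dual}, \eqref{key} and H\"older's inequality,
\[
\|u\|_Y=\sup_{\|g\|_{Y'}\le1}\int_0^\infty u^*g^*
\le K\|\nabla^mu\|_X\sup_{\|g\|_{Y'}\le1}\|R_mg\|_{X'}\le KC_2\|\nabla^mu\|_X.
\]

Assume \eqref{i}. Since $H_m$ and the norms preserve increasing limits, it suffices to
prove \eqref{ii} for bounded $f\ge0$ with compact support in $(0,\infty)$. Let
$\theta(x)$ be the volume of the ball centered at $0$ with $x$ on its boundary. The map
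$\theta$ preserves measure, so $h\circ\theta\sim h$ for all $h\in\Mpl(0,\infty)$. Fix a
smooth $\eta\ge0$ on $\rn$ with $\eta=1$ on $\{\theta\le1\}$ and $\eta=0$ on
$\{\theta\ge2\}$. Put $L=\max|\nabla^m\eta|$ and
\[
u(x)=\int_0^\infty f(s)s^{\frac mn-1}\eta(s^{-1/n}x)\dd s.
\]
Then $u\in C_c^\infty(\rn)\subset V_0^mX(\rn)$. Since $\theta(s^{-1/n}x)=\theta(x)/s$,
we have $u\ge(H_mf)\circ\theta$. Differentiation under the integral sign gives, for
$x\ne0$,
\[
|\nabla^mu(x)|\le L\int_{\theta(x)/2}^{\theta(x)}f(s)\frac{\mathrm ds}s
=L\,F(\theta(x)),\qquad\text{where }F(t)=\int_{1/2}^1f(at)\frac{\mathrm da}a.
\]
For $g\in\Mpl(0,\infty)$, inequality \eqref{HL}, the substitution $s=at$ and the
monotonicity of $g^*$ yield
\[
\int_0^\infty Fg\le\int_{1/2}^1\int_0^\infty f^*(s)g^*(s/a)\dd s\,\frac{\mathrm da}{a^2}
\le\int_0^\infty f^*g^*.
\]
Thus $\|F\|_X\le\|f\|_X$ by \eqref{dual}, and
$\|H_mf\|_Y\le\|u\|_Y\le C_1\|\nabla^mu\|_X\le LC_1\|f\|_X$.
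\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:target}]
Suppose that \eqref{sob} holds for some $Y$. Then $R_m\chi_{(0,1)}\in X'$ by
\eqref{iii}. This function equals $t^{m/n-1}$ for $t>1$, so \eqref{condX} follows.

Conversely, assume \eqref{condX}. The functional $\sigma_m$ inherits (N1) from
$g\mapsto g^{**}$ and from the norm of $X'$. If $0<|E|=a<\infty$, then
\[
R_m\chi_E(t)\le\chi_{(0,1]}(t)+a\,t^{\frac mn-1}\chi_{(1,\infty)}(t),
\qquad
R_mg(t)\ge t^{\frac mn-1}\chi_{(a,2a)}(t)\int_Eg.
\]
Taking norms in $X'$ gives (N2) and (N3). Hence $\sigma_m$ is an r.i.\ norm, and it is
the norm of $(X^m)'$. Now \eqref{iii} says precisely that
$\|\cdot\|_{(X^m)'}\le C_2\|\cdot\|_{Y'}$, that is,
$\|\cdot\|_Y\le C_2\|\cdot\|_{X^m}$. By Theorem~\ref{thm:red}, \eqref{sob} holds if and
only if $X^m\hookrightarrow Y$, and it holds with $C=K$ when $Y=X^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iter}]
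Since $t^{k/n-1}\le t^{m/n-1}$ for $t>1$, the space $X^k$ is defined. The first
inequality in \eqref{weights}, with $l$ in place of both $k$ and $m$, gives
$R_lg\le3(R_lg)^*\le3(R_lg)^{**}$. Also by \eqref{weights},
$(R_lg)^{**}\le3w_l^{**}\le\frac{3n}lw_l$. Multiplying by $t^{k/n}$, we obtain
\[
\tfrac13R_mg\le R_k(R_lg)\le\tfrac{3n}l(R_mg)^*.
\]
Taking norms in $X'$, we get
$\frac13\sigma_m(g)\le\|R_lg\|_{(X^k)'}\le\frac{3n}l\sigma_m(g)$. The choice
$g=\chi_{(0,1)}$ shows that $t^{l/n-1}\chi_{(1,\infty)}(t)\in(X^k)'$. For general $g$,
the same estimate says that $(X^k)^l$ and $X^m$ have equivalent associate norms, and
hence equivalent norms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
By \eqref{dual} applied to $\chi_{(0,t)}$,
\begin{equation}\label{fund}
\sup_{\|g\|_{Y'}\le1}R_mg(t)=t^{\frac mn-1}\varphi_Y(t).
\end{equation}
Suppose that \eqref{sob} holds for some $X$. If $\|g\|_{Y'}\le1$ and $t\ge1$, then
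\eqref{weights} and \eqref{iii} give
\[
R_mg(t)\le3(R_mg)^*(1)\le\frac{3\|R_mg\|_{X'}}{\varphi_{X'}(1)}
\le\frac{3C_2}{\varphi_{X'}(1)}.
\]
So \eqref{condY} follows from \eqref{fund}.

Conversely, assume \eqref{condY}. By \eqref{adj} and \eqref{res},
\begin{equation}\label{tau}
\tau_m(f)=\sup_{\|g\|_{Y'}\le1}\int_0^\infty f^*\,(R_mg)^*.
\end{equation}
(If $f^*$ takes the value $\infty$, both sides are infinite.) Each integral in
\eqref{tau} satisfies (N1) as a functional of $f$, and so does their supremum. By
\eqref{fund}, \eqref{condY} and the monotonicity of $\varphi_Y$, all the functions
$R_mg$ in \eqref{tau} are bounded by one multiple of $\max\{t^{m/n-1},1\}$. This
majorant is nonincreasing and integrable on bounded intervals, which gives (N2). For a
fixed $g\ne0$ in \eqref{tau}, the function $(R_mg)^*$ is positive, and
$\tau_m(f)\ge(R_mg)^*(|E|)\int_Ef$ when $0<|E|<\infty$. This gives (N3).

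Finally, since the norm of $X$ is rearrangement invariant, \eqref{ii} is equivalent to
$\tau_m\le C_2\|\cdot\|_X$. By Theorem~\ref{thm:red}, \eqref{sob} holds if and only if
$X\hookrightarrow Y_m$, and it holds with $C=K$ when $X=Y_m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} C.~Bennett and R.~Sharpley, \emph{Interpolation of Operators}, Academic
Press, Boston, 1988.

\bibitem{BMOPR} S.~Bortz, K.~Moen, A.~Olivo, C.~P\'erez and E.~Rela, Weighted Sobolev
inequalities via the Meyers--Ziemer framework: measures, isoperimetric inequalities,
and endpoint estimates, arXiv:2603.05382.

\bibitem{BCS} D.~Breit, A.~Cianchi and D.~Spector, Sobolev inequalities for canceling
operators, arXiv:2501.07874.

\bibitem{CP1} A.~Cianchi and L.~Pick, Sobolev embeddings into BMO, VMO, and $L_\infty$,
\emph{Ark. Mat.} 36 (1998), 317--340.

\bibitem{CP2} A.~Cianchi and L.~Pick, Optimal Sobolev trace embeddings, \emph{Trans.
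Amer. Math. Soc.} 368 (2016), 8349--8382.

\bibitem{CPS} A.~Cianchi, L.~Pick and L.~Slav\'ikov\'a, Higher-order Sobolev embeddings
and isoperimetric inequalities, \emph{Adv. Math.} 273 (2015), 568--650.

\bibitem{CS} T.~Coulhon and L.~Saloff-Coste, Isop\'erim\'etrie pour les groupes et les
vari\'et\'es, \emph{Rev. Mat. Iberoamericana} 9 (1993), 293--314.

\bibitem{EMMP} D.~E.~Edmunds, Z.~Mihula, V.~Musil and L.~Pick, Boundedness of classical
operators on rearrangement-invariant spaces, \emph{J. Funct. Anal.} 278 (2020), 108341.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{KP} R.~Kerman and L.~Pick, Optimal Sobolev imbeddings, \emph{Forum Math.} 18
(2006), 535--570.

\bibitem{Ko} V.~I.~Kolyada, Estimates of rearrangements and imbedding theorems,
\emph{Math. USSR-Sb.} 64 (1989), 1--21.

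\bibitem{MP} J.~Mal\'y and L.~Pick, An elementary proof of sharp Sobolev embeddings,
\emph{Proc. Amer. Math. Soc.} 130 (2002), 555--563.

\bibitem{MMP} J.~Mart\'in, M.~Milman and E.~Pustylnik, Sobolev inequalities:
symmetrization and self-improvement via truncation, \emph{J. Funct. Anal.} 252 (2007),
677--695; arXiv:math/0703318.

\bibitem{Ma} V.~Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial
Differential Equations}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{Mi} Z.~Mihula, Embeddings of homogeneous Sobolev spaces on the entire space,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 151 (2021), 296--328; arXiv:1908.03384.

\bibitem{Pe} J.~Peetre, Espaces d'interpolation et th\'eor\`eme de Soboleff,
\emph{Ann. Inst. Fourier (Grenoble)} 16 (1966), 279--317.

\bibitem{Ta} L.~Tartar, Imbedding theorems of Sobolev spaces into Lorentz spaces,
\emph{Boll. Unione Mat. Ital. Sez. B} (8) 1 (1998), 479--500.

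\bibitem{Tr} H.~Triebel, \emph{The Structure of Functions}, Birkh\"auser, Basel, 2001.

\end{thebibliography}

\end{document}
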